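\documentclass[aps,pra,amsmath,amssymb,onecolumn]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nrm}[1]{\|#1\|_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\vxc}{v_{\rm xc}}
\newcommand{\exc}{e_{\rm xc}}

\begin{document}

\title{Self-Consistent Quantum Density Functional Theory with Logarithmically Many Qubits and Size-Independent Query Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum density functional theory (Q-DFT) stores $N$ Kohn--Sham orbitals on $\mathcal O(\log N)$ qubits, but its self-consistent loop reads out the density at every step, at a cost that grows at least linearly with $N$. Here, we close the loop inside a fault-tolerant circuit and never read the density out. For convex functionals at inverse temperature $\beta$, we obtain the self-consistent free energy per orbital to accuracy $\eps$ from $\mathcal O(\eps^{-2})$ single-qubit measurements and $(\beta/\eps)^{\tilde{\mathcal O}(\sqrt\beta)}$ calls to the Hamiltonian. Neither number depends on $N$. At fixed $\beta$ and $\eps$, the qubit count and the number of additional gates are both $\mathcal O(\log N)$, and no initial guess or spectral gap is needed. We also prove that the exponent is optimal up to logarithmic factors, and that the query complexity at zero temperature is $\exp[\tilde\Theta(\eps^{-1/2})]$. Size independence extends to the unscreened Coulomb interaction when the mean-square electrostatic potential is bounded, and to approximate self-consistent solutions of non-convex functionals.
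\end{abstract}

\maketitle

\section{Introduction}

Kohn--Sham density functional theory (DFT)~\cite{HK,KS,Mermin} underlies most calculations on large molecules and materials. It replaces interacting electrons by independent ones moving in a potential that depends on their own density. The price is a nonlinear equation, which is solved by a self-consistent field (SCF) iteration.

The Kohn--Sham Hamiltonian is a one-body operator, so $N$ orbitals fit on $\log_2N$ qubits. This is the basis of Q-DFT, introduced by Senjean, Yalouz and Sauban\`ere~\cite{Senjean}. Adriano \emph{et al.}~\cite{Adriano} recently ran its eigensolver for LiH on a photonic processor. Their SCF loop, which relies on tomography, was computed offline, and in their simulations it did not fully converge even with $10^9$ shots. They left open how the sample size scales with the system, and suggested fault-tolerant algorithms as a way forward. Calderin~\cite{Calderin} has since been able to be compared on the same footing: his scheme converges the loop under emulated shot noise, but holds all orbitals on the classical computer.

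In this context, the obstacle is the passage of the density through classical memory. The best rigorous quantum bound that we know of, due to Ko, Li and Wang~\cite{Ko}, is linear in the number of density points and assumes a good initial density. The classical stochastic method of Cai and Lindsey~\cite{Cai} is also nearly linear, for the convex Hartree theory. Costs logarithmic in $N$ are known when there is no self-consistency, as for free fermions~\cite{Stroeks} and for the Harris functional treated by Zhao \emph{et al.}~\cite{Zhao}. The latter authors also propose a self-consistent scheme without readout. It couples copies of the wavefunction, with strengths that grow with the number of electrons, and the number of copies doubles at each time step. To our knowledge, no self-consistent quantum algorithm has been shown to have a size-independent query cost.

In this work, we give such an algorithm and a nearly matching lower bound. The density is kept as a diagonal operator encoded in a circuit, which the next iteration calls as a subroutine. Nesting circuits in this way is a known approach to nonlinear iterations, with a cost exponential in their number~\cite{Leyton,Deiml,Nghiem}. We show that it can carry the whole Kohn--Sham map with no loss in $N$. We limit the depth of nesting with Nesterov's acceleration~\cite{Nesterov,Gasnikov}, and make the cost polynomial in $1/\eps$ with a device inspired by multilevel Picard iteration~\cite{MLP}. The lower bound embeds the collision problem~\cite{AS,Kutin,Ambainis} in a convex functional. All results are analytical.

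\section{Results}

\subsection{Coherent solution of the Kohn--Sham equations}

\subsubsection{Model}

We use $N=2^M$ orthonormal orbitals $|\mu\rangle$ attached to grid points or lattice sites. Other bases and fixed electron numbers are treated in Appendix~\ref{app:basis}. Vectors are identified with diagonal matrices, and all quantities are per orbital:
\[
\tau(A)=\operatorname{Tr}A/N,\qquad \ip{a}{b}=\tau(ab),\qquad \nrm{A}^2=\tau(A^\dagger A).
\]
For a one-particle density matrix $0\le\gamma\le1$ with density $n=\diag\gamma$, the free energy is $\Omega[\gamma]=F_s[\gamma]+\Phi(n)$, where
\begin{align}
F_s[\gamma]&=\tau(h\gamma)+\beta^{-1}\tau\big(\gamma\ln\gamma+(1-\gamma)\ln(1-\gamma)\big),\\
\Phi(n)&=\tfrac12\ip{n}{Kn}+\tau\big(\exc(n)\big).
\end{align}
Here $h$ contains the kinetic energy, the external potential and the chemical potential, $K$ is the Hartree kernel, and $\exc$ is a local exchange-correlation energy with $\exc(0)=0$. Spin factors are absorbed in these quantities. With $\vxc=\exc'$ and $f(x)=1/(1+e^{\beta x})$, a minimizer satisfies
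\begin{equation}
\gamma^*=f(h+v^*),\qquad v^*=v[n^*],\qquad v[n]=Kn+\vxc(n).
\end{equation}
We write $\Omega^*=\Omega[\gamma^*]$.

A circuit $U$ \emph{encodes} $A$ if $\langle0|U|0\rangle=A$, where $|0\rangle$ is the state of its ancillas. We choose the energy unit so that the first three of the following assumptions hold.
\begin{itemize}
\item[(A1)] A circuit $U_h$ encodes the Hermitian matrix $h$, which may be dense.
\item[(A2)] $K$ is real and symmetric, and a circuit $U_K:|\mu\rangle|0\rangle\mapsto|\mu\rangle|k_\mu\rangle$ samples its rows. That is, $|k_\mu\rangle$ includes a sign qubit and a site register, and $K_{\mu\nu}=\langle k_\mu|\,(Z\otimes|\nu\rangle\langle\nu|)\,|k_\mu\rangle$. Such a circuit exists exactly when $\sum_\nu|K_{\mu\nu}|\le1$ for all $\mu$.
\item[(A3)] On $[0,1]$, $|\vxc|\le1$ and $|\vxc'|\le1$. Moreover, $\vxc(n)=\sum_kc_kT_k(2n-1)$ with $|c_k|\le2e^{-k/\lambda}$ for some $\lambda$, where $T_k$ are the Chebyshev polynomials. This covers any $\vxc$ analytic near $[0,1]$.
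\item[(A4)] $\Phi$ is convex on $[0,1]^N$.
\end{itemize}
Assumption (A4) holds for the Hartree theory, and whenever $K$ dominates the negative part of $\vxc'$. The circuits $U_h$ and $U_K$ have $\mathcal O(\log N)$ ancillas. A \emph{query} is a call to either of them, possibly inverted or controlled.

\subsubsection{Cost of the closed loop}

\begin{theorem}\label{thm:upper}
Assume (A1)--(A4), $\beta\ge1$ and $0<\eps<1/2$, and set $\Lambda=\max(4\beta,\lambda)$. Then $\Omega^*$ can be estimated within $\eps$, with failure probability at most $\delta$, from $\mathcal O(\eps^{-2}\ln(2/\delta))$ runs of a circuit that each end with the measurement of one qubit. The circuit uses
\begin{equation}
Q=(\beta/\eps)^{\mathcal O(\sqrt\beta\,\ln\Lambda)}
\end{equation}
queries, $\mathcal O(Q\log N)$ other one- and two-qubit gates, and $\mathcal O(t_f\log(Nt_f))$ qubits, where $t_f=\mathcal O(\sqrt\beta\ln(\beta/\eps))$. The same bounds hold for estimating $\tau(O\gamma^*)$, for any encoded Hermitian $O$. They also hold for estimating the density at a chosen site, up to a bias whose root mean square over sites is at most $\eps$.
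\end{theorem}

The proof is given in Sec.~\ref{sec:methods}. The entropy term never exceeds $\beta^{-1}\ln2$ in absolute value. Taking $\beta=2/\eps$ and accuracy $\eps/2$ therefore gives the zero-temperature energy per orbital within $\eps$. For fixed $\lambda$, this takes
\begin{equation}\label{eq:zeroT}
\exp\!\big[\mathcal O\big(\eps^{-1/2}\ln^2(1/\eps)\big)\big]
\end{equation}
queries.

Theorem~\ref{thm:upper} answers the sampling question of Ref.~\cite{Adriano} for energies per orbital: the number of shots need not grow with the system at all. If $U_h$ and $U_K$ have $\operatorname{polylog}N$ gates, so does the entire self-consistent calculation, at fixed $\beta$ and $\eps$.

\subsection{Limits on any Q-DFT algorithm}

At a fixed potential, the energy per orbital costs only $\operatorname{poly}(1/\eps)$ queries at any temperature (see Sec.~\ref{sec:readout}). Self-consistency is much more expensive, whichever algorithm is used.

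\begin{theorem}\label{thm:lower}
There are constants $c,\beta_0,\eps_0>0$ with the following property. Consider a quantum algorithm that estimates $\Omega^*$ within $\eps$, with probability at least $2/3$, on all instances satisfying (A1)--(A4) with $\lambda=1$. For all sufficiently large $N$, it makes at least
\begin{itemize}
\item[(i)] $(1/\eps)^{c\sqrt\beta}$ queries, if $\beta_0\le\beta<\infty$ and $\eps\le\beta^{-2}$;
\item[(ii)] $\exp\!\big[c\,\eps^{-1/2}/\ln(1/\eps)\big]$ queries, if $\beta=\infty$ and $\eps\le\eps_0$.
\end{itemize}
This holds even if $h$ is diagonal and $K$ is known in advance, with at most five nonzero entries per row.
\end{theorem}

The proof is given in Appendix~\ref{app:lower}. Part (i) matches Theorem~\ref{thm:upper} up to a factor $\mathcal O(\ln\beta)$ in the exponent. Part (ii) matches Eq.~(\ref{eq:zeroT}) up to a factor $\mathcal O(\ln^3(1/\eps))$ in the exponent. The hard instances have $\log N=\operatorname{poly}(\beta,\ln(1/\eps))$ in case (i), so no algorithm in this access model makes only $\operatorname{poly}(\log N,\beta,1/\eps)$ queries.

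\subsection{Scope for electronic structure}

\subsubsection{Long-range interactions and non-convex functionals}

The row sums of the bare Coulomb kernel diverge with the system size, so (A2) would force an $N$-dependent energy unit. Appendix~\ref{app:coulomb} avoids this for neutral systems. It shows that the cost is independent of $N$ as long as the mean square of the self-consistent electrostatic potential stays bounded.

Many practical functionals violate (A4). An SCF code then aims for a small residual, and this can also be reached at a size-independent cost.

\begin{proposition}\label{prop:nonconvex}
Assume only (A1)--(A3), with $\beta\ge1$ and $0<\eps<1/2$. Using $\exp[\mathcal O(\beta^2\eps^{-2}\ln(\Lambda/\eps))]$ queries and $\mathcal O(\beta^2\eps^{-2}\log N)$ qubits, one can find, with probability at least $2/3$, a circuit that encodes a density $n$ with
$\nrm{\diag f(h+v[n])-n}\le\eps$.
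\end{proposition}

The proof is given in Appendix~\ref{app:nonconvex}. The local density approximation is covered once its singularity at zero density has been smoothed.

\subsubsection{Shot noise and classical methods}

The mixing rule of Sec.~\ref{sec:mixing} can also be used in a measured loop. Suppose that each density is measured with root-mean-square error at most $\xi$ and clipped to $[0,1]$. The potential error is then at most $2\xi$, and Lemma~\ref{lem:lyap} gives
\begin{equation}
\nrm{\gamma_t-\gamma^*}^2\le\tfrac32\beta\Big(1-\frac1{2\sqrt\beta}\Big)^t+\frac{\beta^2\xi^2}{4}.
\end{equation}
Thus shot noise does not accumulate over the iterations.

When both $h$ and $K$ are short-ranged on a lattice, classical methods based on nearsightedness~\cite{Kohn96} can also estimate intensive quantities at a size-independent cost, and we claim no advantage there. For general $h$, an efficient classical algorithm is unlikely. Already for $\Phi=0$ one has $\Omega^*(h)-\Omega^*(-h)=\tau(h)$. Taking $h=(U+U^\dagger)/2$ then yields the real part of the normalized trace of any circuit $U$. At accuracy $1/\operatorname{poly}(\log N)$ this problem is complete for the one-clean-qubit class~\cite{KL,SJ}, whereas Theorem~\ref{thm:upper} still runs in polynomial time at fixed $\beta$.

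\section{Conclusion}

In this work, we showed that the logarithmic qubit count of Q-DFT is compatible with full self-consistency and with numbers of shots and queries that do not depend on the system size. For convex functionals, we also determined the worst-case cost in temperature and accuracy, up to logarithmic factors in the exponent.

The circuits are deep and require error correction. For a small molecule such as LiH, or for a total energy at fixed absolute accuracy, the measured loop remains far cheaper. Our gate counts also assume a compact description of the system, since an arbitrary list of atomic positions makes $U_h$ itself large. Finally, the hard instances of Theorem~\ref{thm:lower} use a kernel that is not three-dimensional. Whether the physical Coulomb kernel allows a better dependence on $\beta$ remains open.

\section{Methods}\label{sec:methods}

\subsection{Theoretical methodology}

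By (A2) and (A3), the map $n\mapsto v[n]$ is $2$-Lipschitz in $\nrm{\cdot}$ on $[0,1]^N$, and its entries are bounded by $2$. We set
\[
\theta=\frac1{2\sqrt\beta},\qquad r=1-\frac\theta4\ge\frac78,\qquad \zeta=\tfrac12e^{-5\beta}.
\]

\subsubsection{Accelerated mixing}\label{sec:mixing}

We use an accelerated method of the similar-triangles type~\cite{Nesterov,Gasnikov}, with the Fermi--Dirac entropy as the strongly convex term, as in the mirror descent of Ref.~\cite{Cai}. It involves only convex combinations, which keeps all circuits normalized. Starting from $w_0=0$ and $x_0=z_0$, it reads
\begin{equation}\label{eq:iter}
\begin{aligned}
\gamma_t&=f(h+w_t), & z_t&=\diag\gamma_t, & y_t&=(1-\theta)x_t+\theta z_t,\\
\tilde v_t&=v[y_t]+\xi_t,\quad & w_{t+1}&=(1-\theta)w_t+\theta\tilde v_t,\quad & x_{t+1}&=(1-\theta)x_t+\theta z_{t+1}.
\end{aligned}
\end{equation}
The vectors $\xi_t$ are arbitrary errors.

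\begin{lemma}\label{lem:lyap}
There are numbers $V_t$ with $V_0\le3$ such that
\[
\nrm{\gamma_t-\gamma^*}^2\le\tfrac12\beta V_t,\qquad V_{t+1}\le(1-\theta)V_t+\tfrac18\theta\beta\nrm{\xi_t}^2 .
\]
\end{lemma}

\begin{proof}
The function $s\ln s+(1-s)\ln(1-s)-2s^2$ is convex on $[0,1]$, and the trace of a convex function of a matrix is convex. Hence $F_s$ is $(4/\beta)$-strongly convex. Let $G(w)$ be the minimum of $F_s[\gamma]+\ip{w}{\diag\gamma}$, which is attained at $f(h+w)$. Then
\begin{equation}\label{eq:sc}
F_s[\gamma]+\ip{w}{\diag\gamma}\ge G(w)+\tfrac2\beta\nrm{\gamma-f(h+w)}^2 .
\end{equation}
Define $V_t=\mathcal R(x_t)+B_t$, where
\[
\mathcal R(n)=\Phi(n)-\Phi(n^*)-\ip{v^*}{n-n^*},\qquad B_t=F_s[\gamma^*]+\ip{w_t}{n^*}-G(w_t).
\]
By (A4), $\mathcal R\ge0$. By Eq.~(\ref{eq:sc}), $B_t\ge(2/\beta)\nrm{\gamma_t-\gamma^*}^2$, which gives the first inequality. Also $\mathcal R(x_0)\le\nrm{x_0-n^*}^2\le1$, and Eq.~(\ref{eq:sc}) at $w=v^*$ gives $B_0\le\ip{v^*}{z_0-n^*}\le2$.

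Write $d=z_{t+1}-n^*$ and $d'=z_{t+1}-z_t$. Apply Eq.~(\ref{eq:sc}) to $\gamma_{t+1}$, once with $w=w_t$ and weight $1-\theta$, and once with $w=v^*$ and weight $\theta$. The weighted left-hand sides add up to $G(w_{t+1})-\theta\ip{\tilde v_t-v^*}{z_{t+1}}$. Since taking the diagonal does not increase $\nrm{\cdot}$,
\[
B_{t+1}\le(1-\theta)B_t-\theta\ip{\tilde v_t-v^*}{d}-\tfrac2\beta(1-\theta)\nrm{d'}^2-\tfrac2\beta\theta\nrm{d}^2 .
\]
Next, $x_{t+1}=y_t+\theta d'=(1-\theta)x_t+\theta n^*+\theta d$. The function $\mathcal R$ exceeds its tangent at $y_t$ by at most $\theta^2\nrm{d'}^2$ at $x_{t+1}$. That tangent is at most $\mathcal R(x_t)$ at $x_t$, and at most $0$ at $n^*$. Therefore
\[
\mathcal R(x_{t+1})\le(1-\theta)\mathcal R(x_t)+\theta\ip{v[y_t]-v^*}{d}+\theta^2\nrm{d'}^2 .
\]
We add the two bounds and use $\theta^2\le2(1-\theta)/\beta$ and $-\ip{\xi_t}{d}-(2/\beta)\nrm{d}^2\le\beta\nrm{\xi_t}^2/8$.
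\end{proof}

\subsubsection{Delayed Chebyshev expansion}

The iteration needs two nonlinear functions on $[-1,1]$:
\[
g(x)=2f(5x)-1=-\tanh(5\beta x/2),\qquad b(x)=\vxc\big(\tfrac{1+x}2\big).
\]
We have $|g|\le1$ on the strip $|\operatorname{Im}x|\le\pi/(10\beta)$, which contains the Bernstein ellipse of parameter $e^{1/(4\beta)}$. By Bernstein's estimate~\cite[Theorem 8.1]{Trefethen} and (A3), the Chebyshev coefficients of both functions are at most $2e^{-k/\Lambda}$ in modulus. Choose an integer $D=\mathcal O(\Lambda(\beta+\ln\Lambda))$ such that
\begin{equation}\label{eq:D}
\sum_{k>jD}2k^2e^{-k/\Lambda}\le\zeta^j\qquad\text{for all }j\ge1 .
\end{equation}
This is possible because the sum is $\mathcal O(\Lambda^3)\,e^{-jD/(2\Lambda)}$.

For $p\in\{g,b\}$, let $p_0$ collect the Chebyshev terms with $k\le D$, and let $p_j$ collect those with $jD<k\le(j+1)D$. Since $T_k$ is $k^2$-Lipschitz, $p_j$ is $\zeta^j$-Lipschitz for $j\ge1$. In the supremum norm, $\sum_j\|p_j\|_\infty\le\|p\|_\infty+2\zeta$. As $\tanh(5\beta/2)\le1-2\zeta$, this gives
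\begin{equation}\label{eq:norm}
\sum_j\|g_j\|_\infty\le1,\qquad\sum_j\|b_j\|_\infty\le\tfrac32 .
\end{equation}

Using degree $\Theta(\ln(1/\eps))$ at every level of nesting would give a cost superpolynomial in $1/\eps$. We instead evaluate the small, high-degree pieces on older iterates, whose circuits are much cheaper.

\begin{lemma}\label{lem:delay}
Let $A_0,\dots,A_t$ be Hermitian with norm at most $1$. Suppose that $\nrm{A_s-A^*}\le Cr^s$ for all $s\le t$, for some matrix $A^*$ and some $C\ge1$. Then, for $p\in\{g,b\}$,
\[
\Big\|\sum_{j=0}^tp_j(A_{t-j})-p(A_t)\Big\|_2\le4C\zeta r^t .
\]
\end{lemma}

\begin{proof}
A Lipschitz function of a Hermitian matrix has the same Lipschitz constant in $\nrm{\cdot}$, as one sees by taking matrix elements between the two eigenbases. With Eq.~(\ref{eq:D}), the left-hand side is thus at most $\sum_{j=1}^t\zeta^j\,2Cr^{t-j}+\zeta^{t+1}$. This is at most $(\frac83C+1)\zeta r^t$, because $r-\zeta\ge3/4$.
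\end{proof}

\subsection{Quantum circuits}

\subsubsection{Encoding the loop}

We use three exact constructions. The first two are from Ref.~\cite{GSLW}.
\begin{itemize}
\item[(C1)] Products of encoded matrices, and combinations $\sum_i\alpha_iA_i$ with $\sum_i|\alpha_i|\le1$, are encoded with one call to each circuit.
\item[(C2)] Let $A$ be Hermitian and encoded. Let $p$ be a real even or odd polynomial of degree $d$ with $|p|\le1$ on $[-1,1]$. Then $p(A)$ is encoded with $d$ calls~\cite[Corollary 18]{GSLW}. Without a parity condition, $p(A)/2$ is encoded with $2d$ calls, by (C1).
\item[(C3)] If $U_A$ encodes $A$, then $\diag A$ is encoded with one call to $U_A$. If $U_a$ encodes a diagonal matrix $a$, then the diagonal matrix $Ka$ is encoded with one call to $U_a$ and two queries.
\end{itemize}
To prove (C3), copy the site label into a fresh register, apply $U_A$ to the copy, and undo the copying. The resulting block has entries $\langle\mu'|\langle\mu'|(1\otimes A)|\mu\rangle|\mu\rangle=\delta_{\mu\mu'}A_{\mu\mu}$. Similarly, $U_K^\dagger(Z\otimes U_a)U_K$, with $U_a$ acting on the sampled site, has a block with entries $\delta_{\mu\mu'}\sum_\nu K_{\mu\nu}a_\nu$. Neither construction loses a factor that depends on $N$.

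The algorithm builds the following operators, starting from $w_0=0$:
\begin{equation}\label{eq:alg}
\begin{aligned}
X_t&=\tfrac15(h+w_t), & 2\tilde\gamma_t-1&=\sum_{j=0}^tg_j(X_{t-j}),\\
\tilde v_t&=K\tilde y_t+\sum_{j=0}^tb_j(2\tilde y_{t-j}-1),\qquad & w_{t+1}&=(1-\theta)w_t+\theta\tilde v_t .
\end{aligned}
\end{equation}
Here $\tilde y_t$ is formed from the vectors $\tilde z_s=\diag\tilde\gamma_s$, $s\le t$, by the same convex combination that forms $y_t$ from the $z_s$ in Eq.~(\ref{eq:iter}).

All of these operators are encoded exactly, by induction on $t$. Suppose that $X_0,\dots,X_t$ are encoded. The $g_j$ are odd, so (C1), (C2) and Eq.~(\ref{eq:norm}) encode $2\tilde\gamma_t-1$. By (C3) and (C1), so are $2\tilde y_t-1$, $\tilde y_t$ and $K\tilde y_t$. In particular, $\tilde y_t\in[0,1]^N$. The weights needed for $\tilde v_t$ add up to at most $1+2\cdot\frac32=4$, so $\tilde v_t/4$ is encoded. Then so are $w_{t+1}/4=\sum_{s\le t}\theta(1-\theta)^{t-s}\tilde v_s/4$ and $X_{t+1}$.

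\subsubsection{Convergence}

Given the potentials $w_t$ of Eq.~(\ref{eq:alg}), define $\gamma_t,z_t,x_t,y_t$ exactly as in Eq.~(\ref{eq:iter}). The algorithm is then an instance of Eq.~(\ref{eq:iter}) with $\xi_t=\tilde v_t-v[y_t]$. We show by induction that $\nrm{\xi_t}\le r^t$.

We use an elementary averaging bound. If $a_{s+1}=(1-\theta)a_s+\theta a'_s$, with $\nrm{a'_s}\le Cr^s$ and $\nrm{a_0}\le2C$, then $\nrm{a_s}\le2Cr^s$. This holds because $2(1-\theta)+\theta\le2r$.

Assume that $\nrm{\xi_s}\le r^s$ for $s<t$. Since $r^2\ge1-\theta/2$, Lemma~\ref{lem:lyap} gives $V_s\le3\beta r^{2s}$, and hence $\nrm{\gamma_s-\gamma^*}\le2\beta r^s$, for $s\le t$. Averaging gives $\nrm{y_s-n^*}\le4\beta r^s$. Thus $\nrm{\tilde v_s-v^*}\le9\beta r^s$ for $s<t$, and averaging again gives
\begin{equation}\label{eq:w}
\nrm{w_s-v^*}\le18\beta r^s\qquad(s\le t).
\end{equation}
Lemma~\ref{lem:delay}, applied to the $X_s$ with $C=4\beta$, yields $\nrm{\tilde\gamma_s-\gamma_s}\le8\beta\zeta r^s$. By averaging, $\nrm{\tilde y_s-y_s}\le16\beta\zeta r^s$. Consequently
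\begin{equation}\label{eq:y}
\nrm{\tilde\gamma_s-\gamma^*}\le3\beta r^s,\qquad\nrm{\tilde y_s-n^*}\le5\beta r^s\qquad(s\le t).
\end{equation}
Lemma~\ref{lem:delay}, applied to the $2\tilde y_s-1$ with $C=10\beta$, now yields $\nrm{\tilde v_t-v[\tilde y_t]}\le40\beta\zeta r^t$. Therefore
\[
\nrm{\xi_t}\le(40+2\cdot16)\beta\zeta r^t=36\beta e^{-5\beta}r^t\le r^t .
\]
This closes the induction, so Eqs.~(\ref{eq:w}) and (\ref{eq:y}) hold for all $s$.

\subsubsection{Readout and resource count}\label{sec:readout}

With the $1$-Lipschitz function $\ell(x)=-\beta^{-1}\ln(1+e^{-\beta x})$, the free energy is
\begin{equation}\label{eq:energy}
\Omega^*=\tau\big(\ell(h+v^*)\big)+\Phi(n^*)-\ip{v^*}{n^*}.
\end{equation}
Take $t_f=\lceil8\sqrt\beta\ln(112\beta/\eps)\rceil$, and replace $v^*$ by $w_{t_f}$ and $n^*$ by $\tilde y_{t_f}$. The right-hand side changes by at most
\[
2\nrm{w_{t_f}-v^*}+4\nrm{\tilde y_{t_f}-n^*}\le56\beta r^{t_f}\le\eps/2 .
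\]
By Jackson's theorem, the Lipschitz functions $\ell(5x)$ and $\exc(\frac{1+x}2)$ are within $\eps/8$ of polynomials of degree $\mathcal O(1/\eps)$ on $[-1,1]$. With these polynomials, Eq.~(\ref{eq:energy}) becomes a constant times $\tau(A)$ for an encoded matrix $A$. A Hadamard test on a uniformly random site returns $\pm1$ with mean $\tau(A)$. By Hoeffding's inequality, $\mathcal O(\eps^{-2}\ln(2/\delta))$ runs reduce the statistical error to $\eps/4$. Observables and site densities are estimated in the same way from $\tilde\gamma_{t_f}$, using Eq.~(\ref{eq:y}).

To count queries, let $\Gamma=150D^2$, and suppose that $X_s$ costs at most $\Gamma^s$ queries for $s\le t$, as it does for $s=0$. The costs of the next circuits are then bounded as follows:
\begin{align*}
\tilde\gamma_t:&\quad\textstyle\sum_j(j+1)D\,\Gamma^{t-j}\le4D\Gamma^t,\\
\tilde y_t:&\quad\textstyle\sum_{s\le t}4D\Gamma^s\le8D\Gamma^t,\\
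\tilde v_t:&\quad\textstyle2+8D\Gamma^t+\sum_j2(j+1)D\cdot8D\Gamma^{t-j}\le74D^2\Gamma^t,\\
X_{t+1}:&\quad\textstyle1+\sum_{s\le t}74D^2\Gamma^s\le\Gamma^{t+1}.
\end{align*}
Since $\ln\Gamma=\mathcal O(\ln\Lambda)$, one run costs $\mathcal O(D\Gamma^{t_f}/\eps)=(\beta/\eps)^{\mathcal O(\sqrt\beta\ln\Lambda)}$ queries.

The terms of a linear combination share their ancillas, and so do the successive calls in (C2). Each iteration therefore adds only $\mathcal O(\log(Nt_f))$ qubits. These hold the registers of (C3), the indices of the linear combinations, and flags that accumulate the nested controls. State preparations and reflections cost $\operatorname{poly}(t_f)\log N$ gates per query, and the polynomial factor is absorbed in $Q$. The rotation angles are computed classically and do not depend on $N$. This proves Theorem~\ref{thm:upper}.

\appendix

\section{Proof of the lower bound}\label{app:lower}

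Deciding whether a function $\pi:\{0,1\}^m\to\{0,1\}^m$ is one-to-one or two-to-one requires at least a constant times $2^{m/3}$ quantum queries~\cite{Kutin,Ambainis}. We build a kernel whose linear response performs a Fourier transform, layer by layer, as in the clock construction of Ref.~\cite{HHL}. The input to this transform is a Maiorana--McFarland function~\cite{McFarland}, whose spectrum is flat exactly when $\pi$ is one-to-one. The quartic term of the free energy detects the difference. Notation in each appendix is local.

\emph{Layers.} Let $L<8m$ be the smallest power of two with $L\ge4m$. Sites are triples $(l,x,y)$ with $0\le l<L$ and $x,y\in\{0,1\}^m$. Draw independent uniform signs $\sigma(y)$, and put
\[
\psi_0(x,y)=\sigma(y)(-1)^{x\cdot\pi(y)},\qquad\psi_l=O_l\psi_{l-1}.
\]
The matrices $O_1,\dots,O_m$ are Hadamard gates on the bits of $y$, and $O_{m+1},\dots,O_{2m}$ are Hadamard gates on the bits of $x$. The remaining $O_l$ equal the identity.

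Every entry of $\psi_l$ has the form $\sum_y\alpha_y\sigma(y)$. Writing $\omega=\sum_y\alpha_y^2$, its fourth moment is $3\omega^2-2\sum_y\alpha_y^4$, and its sixth moment is at most $15\omega^3$. For $l\le m$, there are $2^l$ nonzero coefficients, each of modulus $2^{-l/2}$, whatever $\pi$ is. For $l=m+j$ with $j\le m$, consider an entry whose first $j$ $x$-bits equal $z$. Then $|\alpha_y|=2^{(j-m)/2}$ if $\pi(y)$ begins with $z$, and $\alpha_y=0$ otherwise. Hence $\sum_y\alpha_y^4=2^{j-m}\omega$, and $\omega$ averages to $1$ over the layer.

If $\pi$ is one-to-one, then $\omega=1$ everywhere. If $\pi$ is two-to-one, then $\omega\le2$ everywhere, and $\omega\in\{0,2\}$ for $l\ge2m$. Averaging over a layer and over $\sigma$, we obtain three facts.
\begin{itemize}
\item[(a)] The fourth moment has the same value for all one-to-one $\pi$.
\item[(b)] For two-to-one $\pi$, it exceeds this value by $3(\overline{\omega^2}-1)\ge0$. The excess equals $3$ for $l\ge2m$, that is, on at least half of the layers.
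\item[(c)] The sixth moment is at most $15$ in the first case, and at most $60$ in the second.
\end{itemize}

\emph{The functional.} Fix $0<\eta\le1/256$, and set
\[
q=1-8\sqrt\eta,\qquad a^2=\frac{q^{4L}}{100\ln(1/\eta)} .
\]
Define $(Bu)_0=u_0$ and $(Bu)_l=u_l-qO_lu_{l-1}$, and let $A=B^{\mathsf T}B/64$. The singular values of $B$ lie in $[1-q,2]$, so $\eta\le A\le1/16$. The vector $u^\circ_l=aq^l\psi_l$ satisfies $Au^\circ=s$, where $s_0=a\psi_0/64$ and $s_l=0$ for $l>0$. With $\mathbf 1$ the all-ones vector, take
\[
K=4(A-\eta)\ge0,\qquad h=-2s-\tfrac12K\mathbf 1 .
\]
The kernel is independent of $\pi$ and $\sigma$. Each row has at most five nonzero entries, whose moduli add up to less than $1/3$. The matrix $h$ is diagonal with norm below $1$, and is encoded with two queries to $\pi$.

Write $u=2n-1$. For part (i), take $\beta=1/\eta$ and $\exc=0$. Replacing $\gamma$ by its diagonal cannot increase the entropy term of $F_s$, and it leaves the other terms unchanged. For diagonal $\gamma$, that term is $\eta\,\tau(\varphi(u))-\eta\ln2$, with
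\[
\varphi(u)=\sum_{k\ge1}\frac{u^{2k}}{2k(2k-1)} .
\]
For part (ii), take $\beta=\infty$ and $\exc(n)=\eta[\varphi(u)-\varphi(-1)]$, now with $\varphi(u)=u^2/2+u^4/12$. Both choices satisfy (A1)--(A4) with $\lambda=1$. In both, $\chi(u)=\varphi(u)-u^2/2$ obeys
\[
u^4/12\le\chi(u)\le u^4/12+u^6/9\qquad(|u|\le1),
\]
because $\ln2-7/12<1/9$. We now complete the square, noting that $\ip{s}{u^\circ}=a^2/(64L)$ is known. Up to a known constant, $\Omega^*$ equals $F^*-\tau(s)$, where
\[
F^*=\min_{u\in[-1,1]^N}\Big[\tfrac12\ip{u-u^\circ}{A(u-u^\circ)}+\eta\,\tau\big(\chi(u)\big)\Big].
\]
The term $\tau(s)$ has zero mean over $\sigma$.

\emph{The gap.} Using $A\ge\eta$ and the tangent to $u^4$ at $u^\circ$, and minimizing over $u-u^\circ$, we get
\[
F^*\ge\frac\eta{12}\tau(u^{\circ4})-\frac\eta{18}\tau(u^{\circ6}).
\]
Taking $u$ to be $u^\circ$ clipped to $[-1,1]$, we get
\[
F^*\le\frac\eta{12}\tau(u^{\circ4})+\frac\eta9\tau(u^{\circ6})+\frac1{32}\tau\big((|u^\circ|-1)_+^2\big).
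\]
For one-to-one $\pi$, Hoeffding's inequality bounds the probability that an entry of $|u^\circ|$ exceeds $t$ by $2e^{-t^2/(2a^2)}$. The mean of the last term is thus at most $a^2e^{-1/(2a^2)}/8$. Since $a^{-2}\ge100\ln(1/\eta)$, the number $e^{-1/(4a^2)}$ is at most $\eta$ and also at most $a^4$. So this mean is at most $\eta a^6/8$.

Let $F_1$ be the mean of $\eta\,\tau(u^{\circ4})/12$ for one-to-one $\pi$, which is known by (a). By (b) and (c),
\[
\mathbb E_\sigma F^*\le F_1+2\eta a^6\quad\text{(one-to-one)},\qquad
\mathbb E_\sigma F^*\ge F_1+\tfrac18\eta a^4q^{4L}-4\eta a^6\quad\text{(two-to-one)}.
\]
Now $a^2\le q^{4L}/100$, $q\ge e^{-16\sqrt\eta}$ and $L<8m$. The two cases are therefore separated by at least
\[
\frac{\eta a^4q^{4L}}{16}\ge\Delta:=\frac{\eta\,e^{-1536\,m\sqrt\eta}}{1.6\times10^5\,\ln^2\eta}.
\]

\emph{The reduction.} Suppose that $\Delta\ge8\eps$ and that an algorithm estimates $\Omega^*$ within $\eps$ using $Q$ queries. Draw $\mathcal O(\eps^{-2})$ independent sign patterns. For each, take the median of $\mathcal O(\ln(1/\eps))$ runs. Since $|\Omega^*|\le4$, the average of these medians is within $2\eps$ of $\mathbb E_\sigma\Omega^*$ with probability at least $2/3$. This decides the collision problem, so $Q\ge c'\eps^32^{m/3}$ for a constant $c'>0$. With $C_0=1.28\times10^6$, the condition $\Delta\ge8\eps$ allows
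\[
m=\Big\lfloor\frac1{1536\sqrt\eta}\,\ln\frac{\eta}{C_0\,\eps\ln^2\eta}\Big\rfloor .
\]
In case (i), $C_0\eps\beta\ln^2\beta\le\eps\beta^{3/2}\le\eps^{1/4}$ for large $\beta_0$. Hence $m$ is at least a constant times $\sqrt\beta\ln(1/\eps)$. In case (ii), choose $\eta=3C_0\eps\ln^2(1/\eps)$. The logarithm then exceeds $1$ for small $\eps_0$, so $m$ is at least a constant times $\eps^{-1/2}/\ln(1/\eps)$. In both cases the factor $c'\eps^3$ is absorbed by adjusting the constants. The instance has $N=L4^m$ sites, and disjoint copies of it give every larger power of two. This proves Theorem~\ref{thm:lower}.

\section{Unscreened Coulomb interaction}\label{app:coulomb}

On a periodic cubic grid, let $P$ be the random walk that stays in place with probability $1/2$ and otherwise moves to a uniformly chosen neighbor. Then $0\le P\le1$, and $1-P$ is proportional to minus the discrete Laplacian. Let $n_+$ be an encoded background charge with $0<\tau(n_+)<1$, and put $\rho=n-n_+$. The Coulomb problem is to minimize
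\[
\Omega_C[\gamma]=\Omega_0[\gamma]+\frac\kappa2\ip{\rho}{P(1-P)^{-1}\rho},\qquad
\Omega_0[\gamma]=F_s[\gamma]+\tau\big(\exc(n)\big)+\frac\kappa2\nrm{\rho}^2,
\]
subject to $\tau(\rho)=0$. The two quadratic terms add up to the Hartree energy with kernel $\kappa(1-P)^{-1}$. We assume $\vxc'\ge-\kappa$, so that $\Omega_0$ is convex.

The minimizer $\gamma^*$ also minimizes $\Omega_0+\ip{\phi}{\rho}$ without the constraint, for a potential $\phi$ with $(1-P)\phi=\kappa P\rho^*$. The constant part of $\phi$ is the Lagrange multiplier for neutrality. Let $\Omega_J^*$ be the unconstrained minimum of
\[
\Omega_J[\gamma]=\Omega_0[\gamma]+\frac\kappa2\sum_{k=1}^J\ip{\rho}{P^k\rho}.
\]

\begin{proposition}
$0\le\Omega_C^*-\Omega_J^*\le\nrm{\phi}^2/(2\kappa J)$.
\end{proposition}

\begin{proof}
The first inequality follows from $\Omega_J[\gamma^*]\le\Omega_C[\gamma^*]$. For the second, work in a real eigenbasis of $P$. For an eigenvalue $p>0$, set $S=p+\dots+p^J$. Then
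\[
\frac1S-\frac{1-p}p=\frac{p^{J-1}}{1+p+\dots+p^{J-1}}\le\frac1J .
\]
The corresponding components therefore satisfy
\[
\frac{\kappa S}2\rho^2\ge\phi\rho-\frac{\phi^2}{2\kappa S}\ge\phi\rho-\frac12\phi\rho^*-\frac{\phi^2}{2\kappa J}.
\]
For $p=0$ the component of $\phi$ vanishes, and the outer inequality still holds. Summing over components and using the minimizing property of $\gamma^*$, we find
\[
\Omega_J[\gamma]\ge\Omega_0[\gamma^*]+\tfrac12\ip{\phi}{\rho^*}-\frac{\nrm{\phi}^2}{2\kappa J}.
\]
The first two terms add up to $\Omega_C^*$.
\end{proof}

The kernel $K_J=\kappa\sum_{k=0}^JP^k$ has row sums $\kappa(J+1)$. Its rows are sampled by a walk of uniformly random length, recorded on $\mathcal O(J)$ additional ancillas. We move $-K_Jn_+$ into $h$, estimate the constant $\frac12\ip{n_+}{K_Jn_+}$ as a normalized trace, and rescale energies by $\mathcal O(1+\kappa J)$. Theorem~\ref{thm:upper} then applies to $\Omega_J$. Any $J\ge\nrm{\phi}^2/(\kappa\eps)$ gives a truncation error of at most $\eps/2$. A bound on $\nrm{\phi}$ that is independent of $N$ thus gives a query cost that is independent of $N$.

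\section{Non-convex functionals}\label{app:nonconvex}

We use damped mixing of density matrices, in the spirit of Ref.~\cite{CLB}:
\[
\gamma_0=\tfrac12,\qquad\gamma_{t+1}=(1-\beta^{-1})\gamma_t+\beta^{-1}f(h+v[n_t]).
\]
Let $R(n)=\nrm{\diag f(h+v[n])-n}$. The convexity of $F_s$, Eq.~(\ref{eq:sc}) with $w=v[n_t]$, and the $2$-Lipschitz bound on $v$ give
\[
\Omega[\gamma_{t+1}]\le\Omega[\gamma_t]-\frac2{\beta^2}R(n_t)^2+\frac1{\beta^2}R(n_t)^2 .
\]
The range of $\Omega$ has length less than $6$. Hence $R(n_t)\le\eps/4$ for some $t<t'=\lceil96\beta^2/\eps^2\rceil$.

Since $f$ is $(\beta/4)$-Lipschitz, the map $n_t\mapsto n_{t+1}$ is $\frac32$-Lipschitz, and $R$ is $(1+\beta/2)$-Lipschitz. Implement each step by (C1)--(C3), with ordinary Chebyshev truncations of $g$ and $b$ to uniform error $2^{-t'}\eps/(C\beta)$, where $C$ is a large constant. This error is below $\zeta$, so the normalizations of Sec.~\ref{sec:methods} still hold. The degrees are $\mathcal O(\Lambda(t'+\ln\Lambda))$, and the accumulated error changes each residual by at most $\eps/4$. Some implemented iterate therefore has $R\le\eps/2$.

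Each squared residual is, up to the truncation error, a constant times the normalized trace of an encoded matrix. We estimate all of them within $\eps^2/4$ and select the smallest. The selected iterate has $R^2\le3\eps^2/4$. Each step multiplies the query count by $\operatorname{poly}(\Lambda t')$ and adds $\mathcal O(\log N)$ qubits. This proves Proposition~\ref{prop:nonconvex}.

\section{Other basis sets and fixed electron number}\label{app:basis}

For orthonormal orbitals that are not attached to grid points, such as those of Ref.~\cite{Adriano}, let $S$ map orbital coefficients to grid amplitudes. Pad $S$ with zeros to a square matrix, and suppose that a circuit $U_S$ encodes it. Now $N$ counts grid points, and the padded orbitals contribute a known constant. The density becomes $\diag(S\gamma S^\dagger)$, and a potential $w$ acts as $S^\dagger wS$. These two maps are adjoint to each other and contract $\nrm{\cdot}$, so the estimates of Sec.~\ref{sec:methods} are unchanged. To encode $2S\tilde\gamma S^\dagger-1$, first apply $U_S^\dagger$. Next apply the circuit for $2\tilde\gamma-1$ if the ancillas of $U_S$ are in $|0\rangle$, and the phase $-1$ otherwise. Finally apply $U_S$. Theorem~\ref{thm:upper} therefore holds, with calls to $U_S$ counted as queries.

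For a fixed filling $\tau(\gamma)=\nu\in(0,1)$, convex duality gives the constrained minimum as $\max_{\mu_0}[\Omega^*(h-\mu_0)+\mu_0\nu]$. The bracket is $1$-Lipschitz in $\mu_0$. Since $\|h+v^*\|\le3$, the maximizer lies within $3$ of $\beta^{-1}\ln[\nu/(1-\nu)]$. It thus suffices to apply Theorem~\ref{thm:upper} at $\mathcal O(1/\eps)$ values of $\mu_0$, after a rescaling of energies that does not depend on $N$.

\end{document}
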